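\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title[Critical points of renormalized area]{Critical points of renormalized area:\\ sharp rigidity and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 58E12.}
\keywords{Minimal surfaces, hyperbolic space, renormalized area, pinching, gap theorem}

\begin{document}

\begin{abstract}
We study minimal surfaces of any codimension in hyperbolic space that are critical for renormalized area. Critical disks are shown to be totally geodesic, with no assumption on curvature. In contrast, we construct explicit embedded critical M\"obius bands and annuli in $\HH^4$. We then improve the pinching theorem of Gursky, Nguyen and Tyrrell to a sharp one, whose equality cases are exactly these examples, and we raise their gap constant to $4\pi$.
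\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rigidity of critical points of renormalized area. We work in the half-space $\HH^{n+1}=\{(x,r):x\in\R^n,\ r>0\}$ with the metric $r^{-2}(|dx|^2+dr^2)$. Throughout, $Y\subset\HH^{n+1}$ is a connected, properly embedded minimal surface whose closure $\bar Y$ is compact, embedded, and $C^{4,\alpha}$ up to its boundary $\gamma\subset\{r=0\}$. We allow $\gamma$ to be disconnected and $Y$ to be nonorientable. The induced metric is $h$ and the second fundamental form is $A$.

The renormalized area $\mathcal A(Y)$ is the constant term in the expansion of the area of $Y\cap\{r>\epsilon\}$ as $\epsilon\to0$. Alexakis and Mazzeo \cite{AM} proved that
\begin{equation}\label{AMformula}
\mathcal A(Y)=-2\pi\chi(Y)-\frac12\int_Y|A|^2\,dA_h,
\end{equation}
and Bernstein \cite{B} (see also \cite{N}) proved that
\begin{equation}\label{Bern}
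\mathcal A(Y)\le-2\pi.
\end{equation}

Following Gursky, Nguyen and Tyrrell \cite{GNT}, we call $Y$ \emph{critical} if one of the following holds:

\smallskip
\noindent $(i)$ $Y$ is critical for $\mathcal A$ among surfaces meeting $\{r=0\}$ orthogonally;

\smallskip
\noindent $(ii)$ $Y$ is critical for $\mathcal A$ among minimal surfaces, and is nondegenerate, meaning that it has no nonzero decaying Jacobi field.

\smallskip
In $\HH^3$, a critical surface with connected boundary is totally geodesic \cite[Theorem 7.1]{AM}. In higher codimension, the best results we know of are Theorems 1.1 and 1.2 of \cite{GNT}. They reach the same conclusion if $|A|^2<2$ everywhere, or if $\mathcal A(Y)>-2\pi\chi(Y)-\epsilon_0$ with $\epsilon_0\approx10^{-6}$. One would like to know whether such hypotheses are needed at all. For disks they are not.

\begin{theorem}\label{ThmDisk}
A critical surface that is homeomorphic to a disk is totally geodesic.
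\end{theorem}

For general surfaces they are needed, even if $\gamma$ is connected. Regard $\HH^4$ as a hyperboloid in $\R^{4,1}=\R\times\mathbb C^2$. For coprime integers $0<p<q$ with $p\in\{1,2\}$, let $Y_{p,q}$ be the set of points
\begin{equation}\label{Ypq}
\frac1{\sqrt2\,pq}\Big(\sqrt{(p^2+q^2)(y^2+q^2)},\ q\sqrt{y^2+q^2-p^2}\,e^{ipt},\ p\,y\,e^{iqt}\Big),\quad y,t\in\R.
\end{equation}

\begin{theorem}\label{ThmEx}
Each $Y_{p,q}$ is a properly embedded minimal surface, analytic up to the boundary, which satisfies both $(i)$ and $(ii)$. The surface $Y_{2,q}$ is a M\"obius band bounded by a $(2,q)$ torus knot, and $Y_{1,q}$ is an annulus. Moreover,
\[
\max|A|^2=2+4\,\frac{q^2+p^2}{q^2-p^2},\qquad
\mathcal A(Y_{p,q})=-\frac{2\pi}{p}\Big(2q\,\mathbf E-\frac{q^2-p^2}{q}\,\mathbf K\Big),
\]
where $\mathbf K,\mathbf E$ are the complete elliptic integrals of modulus $p/q$.
\end{theorem}

These examples are the equality cases of a pinching theorem. Let $\kappa_1\ge\kappa_2$ be the semi-axes of the ellipse of curvature $\{A(v,v):|v|=1\}$. Then
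\[
|A|^2=2(\kappa_1^2+\kappa_2^2),\qquad |Q|=\kappa_1^2-\kappa_2^2,
\]
where $Q$ is the quartic Hopf differential (see Section \ref{SecCrit}).

\begin{theorem}\label{ThmPinch}
Let $Y$ be critical, and let $\rho$ be the distance from a point $o\in\HH^{n+1}$.

\smallskip
\noindent $(a)$ If $|\ip{A}{\nabla\rho}|^2<2\coth^2\rho$ on $Y\setminus\{o\}$, then $Y$ is a totally geodesic disk.

\smallskip
\noindent $(b)$ If
\begin{equation}\label{pinch}
|\ip{A}{\nabla\rho}|^2\le2\coth^2\rho\quad\text{and}\quad|Q|\le1
\end{equation}
on $Y\setminus\{o\}$, then $Y$ is a totally geodesic disk or is congruent to some $Y_{p,q}$.

\smallskip
\noindent Conversely, every $Y_{p,q}$ satisfies \eqref{pinch} with $o=(1,0,0)$, and both inequalities are equalities along the circle $y=0$.
\end{theorem}

Since $\coth\rho>1$, part $(a)$ applies whenever $|A|^2\le2$, and so contains \cite[Theorem 1.1]{GNT}. Its constant $2$ cannot be increased. We also improve the gap theorem.

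\begin{theorem}\label{ThmGap}
If $Y$ is critical and $\mathcal A(Y)>-2\pi\chi(Y)-4\pi$, then $Y$ is a totally geodesic disk. The constant $4\pi$ cannot be replaced by any number larger than $-\mathcal A(Y_{2,3})\approx5.2525\,\pi$.
\end{theorem}

\begin{remark}
We do not determine the best constant in Theorem \ref{ThmGap}. Nor do we determine the best constant in a hypothesis of the form $|A|^2<C$; Theorem \ref{ThmEx} shows that it is at most $6$. We also leave open whether the condition on $Q$ in \eqref{pinch} can be dropped, and whether an orientable critical surface with connected boundary must be a disk.
\end{remark}

The main idea is that criticality, which is a Neumann condition on $Y$, becomes a Dirichlet condition on the conjugate minimal surface: the boundary curves of the conjugate lie on round circles. When $\chi(Y)=0$, this reduces the codimension to two. There the normal curvature satisfies a sinh-Gordon equation, to which we apply the maximum principle. The outcome is the following result, which involves no smallness assumption.

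\begin{theorem}\label{ThmZero}
A critical annulus or M\"obius band lies in a totally geodesic $\HH^4$, and in no totally geodesic $\HH^3$. It satisfies $\max|Q|\ge1$, with equality if and only if it is congruent to some $Y_{p,q}$.
\end{theorem}

Several of our tools have precedents. The doubled surface appears in \cite{AM}; for reflection and uniqueness of free boundary Willmore surfaces in $\R^3$, see \cite{KL,P}. The proof of Theorem \ref{ThmDisk} is Hopf's argument, in the quartic form used by Fraser and Schoen \cite{FS}. The first condition in \eqref{pinch}, and its use through convexity, are modeled on Ambrozio and Nunes \cite{AN}. Proposition \ref{uProp} is in the spirit of Shiffman \cite{S}, and the transform in Section \ref{SecGap} is an analogue of one due to Bolton and Vrancken \cite{BV}. Other equivariant minimal annuli and M\"obius bands were studied in $\HH^4$ in \cite{N,WW}, and in the Euclidean ball in \cite{FSa}. Our formulas also resemble those for Lawson's bipolar surfaces in $S^4$ \cite{L}.

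\subsection{Organization of the paper}
Section \ref{Sec2} interprets criticality as a reflection principle and proves Theorem \ref{ThmDisk}. The examples are treated in Section \ref{SecEx}. Section \ref{SecPDE} analyzes critical annuli and M\"obius bands and proves Theorems \ref{ThmZero} and \ref{ThmPinch}. Theorem \ref{ThmGap} is proved in Section \ref{SecGap}.

\section{Criticality and reflection}\label{Sec2}\label{SecCrit}

We recall the following from \cite[Section 2]{GNT}. For small $r$, the slice of $Y$ at height $r$ is the normal graph over $\gamma$ of a section
\begin{equation}\label{Uexp}
U_r=\tfrac12\gamma''r^2+U_3r^3+O(r^4),
\end{equation}
where $\gamma''$ is the curvature vector. The first variation of $\mathcal A$, among surfaces orthogonal to $\{r=0\}$, is $-3\int_\gamma\ip{U_3}{\dot\gamma}$. Each of $(i)$ and $(ii)$ implies $U_3=0$, and conversely $U_3=0$ implies $(i)$ \cite[Proposition 2.3, Corollary 2.4, Proposition 2.6]{GNT}. These arguments use neither connectedness of $\gamma$ nor orientability. Thus $Y$ is critical exactly when $U_3=0$.

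Let $\Sigma\subset\R^{n+1}$ be the union of $\bar Y$ and its mirror image in $\{r=0\}$.

\begin{lemma}\label{reflect}
$Y$ is critical if and only if $\Sigma$ is a real analytic surface.
\end{lemma}

\begin{proof}
Near a point of $\gamma$, write $\bar Y$ as the graph of a $C^{4,\alpha}$ map $F(x^1,r)$ over its vertical tangent half-plane. By \eqref{Uexp}, $F_r=0$ at $r=0$, and $F_{rrr}=0$ at $r=0$ if and only if $U_3=0$. So if $\Sigma$ is analytic, then $U_3=0$.

Conversely, if $U_3=0$, the even extension of $F$ is $C^{4,\alpha}$. Minimal surfaces in space forms satisfy the conformally invariant Willmore equation \cite{W}, which for graphs is an analytic elliptic system of order four. The extension solves this system for $r\ne0$, hence everywhere by continuity. It is therefore analytic \cite{M}.
\end{proof}

For the rest of this section $Y$ is critical. We pass to the hyperboloid in $\R^{n+1,1}$ by
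\begin{equation}\label{Xdef}
X=\frac1r\Big(\frac{1+|x|^2+r^2}2,\ \frac{1-|x|^2-r^2}2,\ x\Big).
\end{equation}
Let $z=\tau+it$ be a conformal coordinate, with $h=\lambda|dz|^2$. We write $\Delta_0,\nabla_0$ for the flat operators and $N$ for the normal bundle, and we set
\[
a=A(\partial_\tau,\partial_\tau)=-A(\partial_t,\partial_t),\qquad b=A(\partial_\tau,\partial_t).
\]
The Gauss and Weingarten formulas give, for any section $\nu$ of $N$,
\begin{gather}
\Delta_0X=2\lambda X,\qquad X_{\tau\tau}=\frac{\lambda_\tau X_\tau-\lambda_tX_t}{2\lambda}+\lambda X+a,\label{gaussf}\\
\begin{aligned}
\nu_\tau&=\nabla^\perp_\tau\nu-\lambda^{-1}\big(\ip\nu aX_\tau+\ip\nu bX_t\big),\\
\nu_t&=\nabla^\perp_t\nu-\lambda^{-1}\big(\ip\nu bX_\tau-\ip\nu aX_t\big).
\end{aligned}\label{wein}
\end{gather}

Near $\gamma$ we choose $z$ so that $Y=\{\tau>0\}$ and the reflection of $\Sigma$ is $\tau\mapsto-\tau$. Then $\tau X$ and $\tau^2\lambda$ are analytic and even in $\tau$, and
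\begin{equation}\label{pole}
X=\tau^{-1}\Gamma(t)+O(\tau),\qquad\lambda=\tau^{-2}+O(1),
\end{equation}
with $\Gamma$ null and future directed.

\begin{lemma}\label{bdy}
The subbundle $N\subset Y\times\R^{n+1,1}$ extends analytically across $\gamma$ as a spacelike subbundle, and $a,b$ extend as analytic sections. Along $\gamma$,
\begin{equation}\label{bdyW}
a=0,\qquad\nu_\tau=\nabla^\perp_\tau\nu,\qquad\nu_t=\nabla^\perp_t\nu+\ip\nu b\,\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
The map $\bar\nu\mapsto dX(r\bar\nu)=d(rX)(\bar\nu)-dr(\bar\nu)X$ sends the Euclidean normal bundle of $\Sigma$ isometrically onto $N$. It is analytic across $\gamma$, because $dr(\bar\nu)=0$ there. It sends $\bar B/r$ to $A$, where $\bar B$ is the Euclidean trace-free second fundamental form. By \eqref{Uexp}, $\bar B=0$ on $\gamma$, so $a$ and $b$ extend.

Since $X$ is odd in $\tau$, so is $a=X_{\tau\tau}^\perp$, and hence $a=0$ on $\gamma$. Finally, \eqref{pole} gives $X_\tau/\lambda\to-\Gamma$ and $X_t/\lambda\to0$. Substituting in \eqref{wein} completes the proof.
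\end{proof}

Put $\phi=a-ib$. The Codazzi equation says that $\nabla^\perp_{\bar z}\phi=0$. Therefore
\[
Q=\ip\phi\phi\,dz^4=\big(|a|^2-|b|^2-2i\ip ab\big)\,dz^4
\]
is holomorphic on $\Sigma$, or on its orientation cover. Its norm is $|Q|=\lambda^{-2}|\ip\phi\phi|$. By \eqref{bdyW},
\begin{equation}\label{Qbdy}
Q=-|b|^2\,dz^4\quad\text{along }\gamma.
\end{equation}

\begin{lemma}\label{Qzero}
If $Q\equiv0$, then $Y$ is a totally geodesic disk.
\end{lemma}

\begin{proof}
By \eqref{bdyW} and \eqref{Qbdy}, $\phi=0$ along $\gamma$. The equation $\nabla^\perp_{\bar z}\phi=0$ then shows inductively that all derivatives of $\phi$ vanish there. By analyticity $A\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDisk}]
If $Y$ is a disk, then $\Sigma$ is a sphere. A sphere carries no nonzero holomorphic quartic differential, so Lemma \ref{Qzero} applies.
\end{proof}

\section{The examples}\label{SecEx}

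Let $0<p<q$ be any coprime integers, and put
\[
m=\tfrac12(p^2+q^2),\qquad\delta=\tfrac12(q^2-p^2),\qquad W=2\mathbf K/q.
\]
Using Jacobi functions of argument $q\tau$ and modulus $p/q$, define on $0<\tau<W$
\[
f=\frac q{\sn},\qquad f_-=\frac{q\dn}{\sn},\qquad f_+=\frac{q\cn}{\sn}.
\]
These satisfy $f^2=f_-^2+p^2=f_+^2+q^2$, $f'=-f_+f_-$ and $f_\pm'=-ff_\mp$. Set
\begin{equation}\label{Xpq}
X=\Big(\frac{\sqrt m}{pq}\,f,\ \frac{f_-}{\sqrt2\,p}\,e^{ipt},\ \frac{f_+}{\sqrt2\,q}\,e^{iqt}\Big),\qquad\lambda=f^2-m.
\end{equation}
This is \eqref{Ypq} with $y=f_+$. The identities above give
\[
\ip XX=-1,\qquad|X_\tau|^2=|X_t|^2=\lambda,\qquad\ip{X_\tau}{X_t}=0,
\]
as well as $f''=2\lambda f$, $f_-''=(2\lambda+p^2)f_-$ and $f_+''=(2\lambda+q^2)f_+$. Hence $\Delta_0X=2\lambda X$, and $X$ is a conformal minimal immersion. Also
\begin{equation}\label{lamODE}
f'^2=\lambda^2-\delta^2,\qquad\lambda'^2=4(\lambda+m)(\lambda^2-\delta^2),
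\end{equation}
and $\lambda\ge\delta$, with equality exactly when $y=0$.

The map $X$ has simple poles at $\tau=0$ and $\tau=W$, and is odd about both. Choose a half-space model whose point at infinity is not on the ideal boundary of the surface. By \eqref{Xdef}, $x$ is then even and $r$ is odd about these lines, and the Euclidean metric $r^2\lambda|dz|^2$ is nondegenerate there. So the doubled surface is analytically immersed, and $U_3=0$.

In the Klein model, the closed surface is parametrized by
\[
(p^2+q^2)^{-1/2}\big(q\dn\cdot\, e^{ipt},\ p\cn\cdot\, e^{iqt}\big),\qquad0\le\tau\le W.
\]
Here $\dn>0$, and $\cn$ decreases from $1$ to $-1$. The first component determines $t$ modulo $2\pi/p$, and given $t$ the second determines $\tau$. For $p=1$ we thus get an embedded annulus. For $p=2$ we get an embedded M\"obius band, with the identification $(\tau,t)\sim(W-\tau,t+\pi)$, whose boundary is a $(2,q)$ torus knot. For $p\ge3$, sheets with different tangent planes cross along the circle $y=0$, so the image is not embedded.

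Next we compute the curvature. We have $b=X_{\tau t}-\lambda'X_t/(2\lambda)$ and $|X_{\tau t}|^2=f^2\lambda$, so $|b|^2=\delta^2(\lambda+m)/\lambda$ by \eqref{lamODE}. The holomorphic function $\ip\phi\phi$ is independent of $t$, hence constant, and by \eqref{Qbdy} it equals $-\delta^2$. Therefore
\begin{equation}\label{excurv}
|a|^2=\frac{\delta^2m}\lambda,\qquad
\kappa_1^2=\frac{\delta^2(\lambda+m)}{\lambda^3},\qquad
|A|^2=\frac{2\delta^2(\lambda+2m)}{\lambda^3},\qquad
|Q|=\frac{\delta^2}{\lambda^2}.
\end{equation}

\begin{lemma}\label{nondeg}
For $p\in\{1,2\}$, the surface $Y_{p,q}$ is nondegenerate.
\end{lemma}

\begin{proof}
A Jacobi field $J$ satisfies $\Delta^\perp J+\sum\ip{A_{ij}}JA_{ij}=2J$. By Kato's inequality, $\mathcal L|J|\ge0$ where $J\ne0$, with $\mathcal L=\Delta_h+2\kappa_1^2-2$. Suppose $J$ decays. Near $\gamma$ we have $\kappa_1\to0$ and $\Delta_hr^{3/2}=(\frac34+o(1))r^{3/2}$, so the maximum principle gives $|J|=O(r^{3/2})$. Hence $|J|/\lambda^{-1/2}\to0$ at $\gamma$.

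On the other hand, \eqref{lamODE} and \eqref{excurv} give
\[
\lambda^{3/2}\,\mathcal L\big(\lambda^{-1/2}\big)=m\Big(1-\frac{\delta^2}{\lambda^2}\Big)-2\lambda.
\]
This is negative, because $m/\delta\le13/5$ and $1-x^{-2}\le x/2$ for $x\ge1$. So $|J|/\lambda^{-1/2}$ has no positive interior maximum, and $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEx}]
We have shown that $Y_{p,q}$ is embedded, has $U_3=0$, and is nondegenerate. So $(i)$ and $(ii)$ hold. The value of $\max|A|^2$ follows from \eqref{excurv} at $\lambda=\delta$.

The Gauss equation gives $\frac12|A|^2\lambda=\frac12(\log\lambda)''-\lambda$. Over $[\epsilon,W-\epsilon]$, the integral of $\frac12(\log\lambda)''$ is $2/\epsilon+O(\epsilon)$, and that of $f^2$ is $2/\epsilon+2q(\mathbf K-\mathbf E)+O(\epsilon)$. Thus
\[
\int_0^W\tfrac12|A|^2\lambda\,d\tau=mW-2q(\mathbf K-\mathbf E)=2q\,\mathbf E-\frac{q^2-p^2}q\,\mathbf K.
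\]
Since $t$ ranges over an interval of length $2\pi/p$ and $\chi=0$, the formula for $\mathcal A$ follows from \eqref{AMformula}.
\end{proof}

\section{A PDE for the normal curvature}\label{SecPDE}

In this section, except in the proof of Theorem \ref{ThmPinch}, $Y$ is a critical annulus or M\"obius band. Let $\hat Y$ be $Y$ in the first case and its orientation cover in the second. The closure of $\hat Y$ is conformal to a cylinder $[0,W]\times\R/L\mathbb Z$, and its double is a torus. So $Q$ is a constant multiple of $dz^4$, and the constant is negative by \eqref{Qbdy} and Lemma \ref{Qzero}. After rescaling $z$,
\begin{equation}\label{norm}
|b|^2-|a|^2=1,\qquad\ip ab=0,\qquad|Q|=\lambda^{-2}.
\end{equation}
For a M\"obius band, the deck transformation is $(\tau,t)\mapsto(W-\tau,t+L/2)$. We put $\ell=L$ for an annulus and $\ell=L/2$ for a M\"obius band.

\subsection{The conjugate surface}
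Split the trivial bundle with fiber $\R^{n+1,1}$ as $V\oplus N$, where $V=N^\perp$. In the interior, $V$ is spanned by $X,X_\tau,X_t$. Write the trivial connection as $D+\beta$, where $D$ preserves the splitting and $\beta$ interchanges the summands. Define
\[
\beta^*(\partial_\tau)=\beta(\partial_t),\qquad\beta^*(\partial_t)=-\beta(\partial_\tau).
\]
By \eqref{wein}, this amounts to replacing $(a,b)$ by $(b,-a)$, that is, $\phi$ by $i\phi$. The Gauss, Codazzi and Ricci equations are unchanged, so $D+\beta^*$ is a flat metric connection. By Lemma \ref{bdy} it is analytic up to the boundary.

Let $\Theta$ be a parallel trivialization of $D+\beta^*$ over $[0,W]\times\R$, equal to the identity at one point. Then $X^*=\Theta X$ is the conjugate minimal immersion, and $\Theta(\tau,t+L)=M\Theta(\tau,t)$ for a Lorentz transformation $M$ preserving the time orientation.

By \eqref{bdyW}, $\beta^*(\partial_t)=0$ on both boundary lines. So $\Theta V$ is a constant subspace $V_0$ along $\tau=0$, and a constant subspace $V_1$ along $\tau=W$. Both have signature $(2,1)$ and are invariant under $M$. In other words, $X^*$ is bounded by two round circles.

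\begin{lemma}\label{sep}
Let $\zeta\in V_0^\perp$, and suppose that $\ip\zeta w\ge0$ for every future directed causal vector $w\in V_1$. Then $\zeta\perp V_1$, and $\Theta^{-1}\zeta$ is a constant vector orthogonal to $X$.
\end{lemma}

\begin{proof}
Let $v=\ip{X^*}\zeta$, so that $\Delta_hv=2v$. Since also $\Delta_hr^{-1}=2r^{-1}$, we have $\operatorname{div}(r^{-2}\nabla(rv))=0$. The function $rv$ is continuous up to the boundary. It vanishes on $\tau=0$ and is nonnegative on $\tau=W$.

Because $V_0^\perp$ is spacelike, the closure $Z$ of $\{M^j\zeta:j\in\mathbb Z\}$ is compact. Every $\zeta'\in Z$ satisfies the hypotheses of the lemma. By equivariance, $r\ip{X^*}{\zeta'}$ attains a minimum over $[0,W]\times\R\times Z$, and by the maximum principle it does so on the boundary of the strip. Hence $v\ge0$.

Expand $v=\sum_{j\ge-1}v_j(t)\tau^j$. The equation $\Delta_0v=2\lambda v$ expresses $(j+1)(j-2)v_j$ linearly in terms of the earlier coefficients and their derivatives. Since $v_{-1}=0$, we get $v=v_2\tau^2+O(\tau^3)$, and $v\equiv0$ if $v_2\equiv0$. Put $\hat\zeta=\Theta^{-1}\zeta$. Formula \eqref{gaussf} for $X^*$ gives
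\[
v_{\tau\tau}-v_{tt}-\lambda^{-1}(\lambda_\tau v_\tau-\lambda_tv_t)=2\ip b{\hat\zeta}.
\]
Thus $\ip b{\hat\zeta}=3v_2\ge0$ on $\tau=0$.

Along that line, $\hat\zeta$ is a $\nabla^\perp$-parallel section of $N$. So \eqref{bdyW} gives $\hat\zeta_t=3v_2\Gamma$, and the time coordinate of $\hat\zeta$ is nondecreasing. But the normal holonomy is an orthogonal transformation, so $\hat\zeta(0,t+jL)\to\hat\zeta(0,t)$ along a sequence $j\to\infty$. This forces $v_2\equiv0$, and hence $v\equiv0$.

It follows that $\hat\zeta$ lies in $N$ everywhere, and in particular $\zeta\perp V_1$. The $N$ and $V$ components of $(D+\beta^*)\hat\zeta=0$ now give $D\hat\zeta=0$ and $\beta\hat\zeta=0$. So $\hat\zeta$ is constant.
\end{proof}

\begin{proposition}\label{H4}
$Y$ lies in a totally geodesic $\HH^4$ and in no totally geodesic $\HH^3$. If we take $n=3$, then $V_0\cap V_1$ is a timelike line.
\end{proposition}

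\begin{proof}
We may assume $n\ge3$. Let $\Pi$ be the orthogonal projection onto $V_0^\perp$. Suppose $V_0\cap V_1$ contains no timelike vector. Then $\Pi$ maps the open future cone of $V_1$ onto an open convex cone in $\Pi V_1$ that misses the origin. Some $\zeta\in\Pi V_1$ has positive inner product with every vector of this cone, which contradicts Lemma \ref{sep}.

So $V_0\cap V_1$ contains a timelike vector, and $\dim(V_0+V_1)\le5$. Applying Lemma \ref{sep} to all $\zeta\perp V_0+V_1$ shows that $X$ lies in a subspace of dimension $\dim(V_0+V_1)$. Thus $Y\subset\HH^4$.

If $Y$ lay in some $\HH^3$, the unit normal $b$ would be parallel along $\tau=0$. Then \eqref{bdyW} would give $b_t=\Gamma$, which is impossible because $b$ is periodic. Hence $\dim(V_0+V_1)=5$, and $V_0\cap V_1$ is a line.
\end{proof}

\subsection{The maximum principle}
From now on $n=3$. By \eqref{norm}, there are an orthonormal frame $\nu_1,\nu_2$ of $N$ and a function $\theta$, all analytic on the closed cylinder, such that
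\[
a=s\nu_1,\qquad b=c\nu_2,\qquad\text{where } s=\sinh\theta,\ c=\cosh\theta.
\]
On the boundary $\theta=0$. The Codazzi equation determines the normal connection, and \eqref{wein} becomes
\begin{equation}\label{frame}
\begin{aligned}
\partial_\tau\nu_1&=-\theta_t\nu_2-s\lambda^{-1}X_\tau,&\qquad\partial_t\nu_1&=\theta_\tau\nu_2+s\lambda^{-1}X_t,\\
\partial_\tau\nu_2&=\theta_t\nu_1-c\lambda^{-1}X_t,&\partial_t\nu_2&=-\theta_\tau\nu_1-c\lambda^{-1}X_\tau.
\end{aligned}
\end{equation}
The Ricci and Gauss equations are
\begin{equation}\label{system}
\Delta_0\theta=-\frac{2sc}\lambda,\qquad\Delta_0\log\lambda=2\lambda+\frac{2(s^2+c^2)}\lambda.
\end{equation}
Up to sign, the normal curvature is $2sc/\lambda^2$. Note that $\theta\not\equiv0$, since otherwise $\nu_1$ would be constant and $Y$ would lie in an $\HH^3$.

\begin{proposition}\label{uProp}
The function $u=-2\lambda^{-1}(\lambda\theta_z)_z$ is real, and
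\begin{equation}\label{CR}
u_\tau=-\lambda\theta_\tau,\qquad u_t=\lambda\theta_t,\qquad\nabla^2u=uh+sc\,(d\tau^2-dt^2).
\end{equation}
The vector $\xi=uX-\nabla u-c\nu_1$ is constant, and there is a constant $\sigma>0$ with
\begin{equation}\label{sigma}
u^2-|\nabla u|_h^2-s^2=\sigma^2.
\end{equation}
After possibly replacing $\nu_1$ by $-\nu_1$, we have $u>0$, and the inward derivative $T$ of $\theta$ is positive on both boundary circles.
\end{proposition}

\begin{proof}
We have $-u/2=\theta_{zz}+(\log\lambda)_z\theta_z$. By \eqref{system},
\[
-\tfrac12u_{\bar z}=-\Big(\frac{sc}{2\lambda}\Big)_z+\frac12\Big(\lambda+\frac{s^2+c^2}\lambda\Big)\theta_z-\frac{sc\,\lambda_z}{2\lambda^2}=\frac\lambda2\,\theta_z.
\]
So $u_{\bar z}=-\lambda\theta_z$, and differentiating again gives $\Delta_0u=2\lambda u$. Moreover
\[
2\operatorname{Im}u=2\theta_{\tau t}+(\log\lambda)_\tau\theta_t+(\log\lambda)_t\theta_\tau.
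\]
Near $\tau=0$ we have $\theta=T(t)\tau+O(\tau^2)$, $(\log\lambda)_\tau=-2/\tau+O(\tau)$ and $(\log\lambda)_t=O(\tau^2)$. Hence $\operatorname{Im}u\to0$ and $\tau u\to T$ there. The same holds at the other boundary circle. By the maximum principle, $\operatorname{Im}u\equiv0$.

The first two equations in \eqref{CR} now follow from $u_{\bar z}=-\lambda\theta_z$. The third follows from $\Delta_hu=2u$ and
\[
\nabla^2u(\partial_z,\partial_z)=\lambda(u_z/\lambda)_z=-\lambda\theta_{z\bar z}=sc/2.
\]

For a normal field $\nu$, the vector $uX-\nabla u+\nu$ is constant if and only if
\[
\nabla^2u=uh-\ip A\nu\quad\text{and}\quad\nabla^\perp\nu=A(\cdot,\nabla u).
\]
Since $\nabla u=-\theta_\tau\partial_\tau+\theta_t\partial_t$, equations \eqref{frame} and \eqref{CR} show that both conditions hold for $\nu=-c\nu_1$. They also hold for $\nu=-s\nu_2$ when $(a,b)$ is replaced by $(b,-a)$. So $\xi$ and
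\[
\xi^*=\Theta(uX-\nabla u-s\nu_2)
\]
are constant.

The normal part of $\Theta^{-1}\xi^*$ vanishes on the boundary, but not identically. Thus $\xi^*$ is a nonzero vector in $V_0\cap V_1$, and it is timelike by Proposition \ref{H4}. Writing $\ip{\xi^*}{\xi^*}=-\sigma^2$ gives \eqref{sigma}. Replacing $\nu_1$ by $-\nu_1$ changes the signs of $\theta$, $u$ and $\xi^*$, so we may take $\xi^*$ future directed. Then $u=-\ip{X^*}{\xi^*}$ and $T=-\ip{\Theta\Gamma}{\xi^*}$ are positive.
\end{proof}

For a M\"obius band, the deck transformation preserves $a$, so it preserves $(\theta,\nu_1)$ up to a common sign. The sign is $+$, because $\theta>0$ near both boundary circles. Thus $\theta$ and $\nu_1$ descend to $Y$.

\begin{lemma}\label{kLemma}
The function $k=\lambda sc/u$ satisfies $|k|\le1$. If $|k|=1$ at an interior point, or if $\theta\ge0$ everywhere, then $k\equiv1$.
\end{lemma}

\begin{proof}
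The function $k$ is analytic on the closed cylinder and equals $1$ on its boundary. Where $\theta\ne0$, \eqref{system} and \eqref{CR} give
\[
\Delta_0\log|\lambda sc|=2\lambda-\frac{|\nabla_0\theta|^2}{s^2c^2},\qquad
\Delta_0\log u=2\lambda-\frac{\lambda^2|\nabla_0\theta|^2}{u^2}.
\]
Therefore
\begin{equation}\label{kPDE}
\Delta_0\log|k|=\frac{|\nabla_0\theta|^2}{s^2c^2}\,(k^2-1).
\end{equation}
The right side is a nonnegative multiple of $\log|k|$. By the strong maximum principle, $k$ is constant near any interior maximum of $|k|$ with value at least $1$. By analyticity we then have $k\equiv1$. This proves the bound and the first rigidity statement.

If $\theta\ge0$, then $\theta$ is superharmonic by \eqref{system}, and so is positive in the interior. Then $k>0$ on the closed cylinder, and $\log k$ is superharmonic by \eqref{kPDE}. Hence $k\ge1$.
\end{proof}

\begin{proposition}\label{separate}
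Suppose $k\equiv1$. Then $f=\sqrt\lambda\,c$ depends only on $\tau$, and $g=\sqrt\lambda\,s$ depends only on $t$. There is a constant $m\ge\sigma$ such that, with $\mu_\pm=m\pm\sqrt{m^2-\sigma^2+1}$,
\begin{gather}
f'^2=(f^2-\mu_+)(f^2-\mu_-),\qquad\min f^2=\mu_+,\label{fODE}\\
g'^2=-g^4+2mg^2-\sigma^2,\qquad\max g^2=m+\sqrt{m^2-\sigma^2}.\label{gODE}
\end{gather}
Every solution of either of the equations
\begin{equation}\label{Lame}
\psi''+(2g^2-\mu_\pm)\psi=0
\end{equation}
has period $L$, and those of the equation with $\mu_+$ have period $\ell$.
\end{proposition}

\begin{proof}
We have $u=fg$, $\lambda=f^2-g^2$ and $g/f=\tanh\theta$. So \eqref{CR} says that $(\log fg)_\tau=-(\log(g/f))_\tau$ and $(\log fg)_t=(\log(g/f))_t$. That is, $g_\tau=f_t=0$. Equation \eqref{sigma} now separates:
\[
f^2-\frac{f'^2+1-\sigma^2}{f^2}=g^2+\frac{g'^2+\sigma^2}{g^2}=:2m\ge2\sigma.
\]
This gives both differential equations. Since $f\to\infty$ at $\tau=0$ and $\tau=W$, we have $\min f^2=\mu_+$, and $f$ is even about $W/2$.

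From $f''=2f^3-2mf$ and $\Delta_0u=2\lambda u$ we get $g''=2mg-2g^3$. So if $g$ is constant, then $g^2=m=\sigma$. Otherwise $g$ oscillates between the two positive roots of the quartic in \eqref{gODE}. In both cases $\max g^2$ is as stated.

Substituting $a=(g/f)(uX-\nabla u-\xi)$ in \eqref{gaussf} gives
\[
X_{\tau\tau}=\frac{f'}fX_\tau+f^2X-\frac gf\,\xi.
\]
Thus for $\zeta\perp\xi$, the function $v=\ip X\zeta$ solves $v_{\tau\tau}=(f'/f)v_\tau+f^2v$. This equation has the independent solutions $f_\pm=\sqrt{f^2-\mu_\pm}$, where $f_-$ is even about $W/2$ and $f_+$ is taken to be odd. They satisfy $f_\pm''=(2f^2-\mu_\mp)f_\pm$. Hence
\[
v=f_-(\tau)\psi_+(t)+f_+(\tau)\psi_-(t),
\]
and $\Delta_0v=2\lambda v$ says that $\psi_\pm$ solves \eqref{Lame}.

Since $Y$ lies in no $\HH^3$, the map $\zeta\mapsto(\psi_+,\psi_-)$ is injective on the four-dimensional space $\xi^\perp$. So all solutions of \eqref{Lame} arise in this way. The periodicity statements follow, because $v$ is a function on $Y$.
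\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmZero}]
The first statement is Proposition \ref{H4}. The function $\theta$ has a positive interior maximum. At that point \eqref{CR} gives $\nabla u=0$ and
\[
0\ge\theta_{tt}=\frac{u_{tt}}\lambda=u-\frac{sc}\lambda.
\]
So $\lambda^2\le k\le1$ there, and $\max|Q|\ge1$ by \eqref{norm}.

Suppose $\max|Q|=1$. Then $k=1$ at this point, so $k\equiv1$ by Lemma \ref{kLemma}. By Proposition \ref{separate},
\[
1=\min\lambda=\sqrt{m^2-\sigma^2+1}-\sqrt{m^2-\sigma^2}.
\]
This forces $m=\sigma$, and so $g^2\equiv\sigma$. Now \eqref{Lame} reads $\psi''+(\sigma\mp1)\psi=0$. All its solutions have period $L$, so $\sigma>1$ and $(\sigma-1)/(\sigma+1)=p^2/q^2$ for some coprime integers $0<p<q$. Furthermore,
\[
\lambda'^2=4(\lambda+\sigma)(\lambda^2-1),\qquad s^2=\sigma/\lambda.
\]
By \eqref{lamODE} and \eqref{excurv}, these are the data of the immersion \eqref{Xpq} in the coordinate $\sqrt\delta\,z$. The functions $\lambda,\theta$ determine the frame equations, so the two immersions are congruent. Since $Y$ is embedded, $p\le2$. Conversely, $\max|Q|=1$ on $Y_{p,q}$ by \eqref{excurv}.
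\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPinch}]
The function $w=\cosh\rho$ is smooth and proper on $Y$, and
\[
\nabla^2w=wh+\sinh\rho\,\ip A{\nabla\rho}.
\]
The last term is trace-free, and it vanishes at $o$ if $o\in Y$. The eigenvalues of $\nabla^2w$ are therefore $\cosh\rho\pm\sinh\rho\,|\ip A{\nabla\rho}|/\sqrt2$.

In case $(a)$, $w$ is strictly convex. Its only critical point is a nondegenerate minimum, so $Y$ is a disk and Theorem \ref{ThmDisk} applies.

In case $(b)$, $w$ is convex, so its critical set is its minimum set $C$. This set is compact and totally convex. It has no interior because $\Delta_hw=2w>0$. Thus $C$ is a point, a geodesic arc or a simple closed geodesic. The gradient flow of $w$ deforms $Y$ into any neighborhood of $C$, so $\pi_1(Y)$ is cyclic. Hence $Y$ is a disk, an annulus or a M\"obius band, and Theorems \ref{ThmDisk} and \ref{ThmZero} give the conclusion.

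Finally, on $Y_{p,q}$ we have $w=\sqrt m\,f/(pq)$ in the notation of Section \ref{SecEx}. By \eqref{lamODE},
\[
\nabla^2w=\frac w\lambda\Big((\lambda^2+\delta^2)\,d\tau^2+(\lambda^2-\delta^2)\,dt^2\Big).
\]
This is nonnegative, and is degenerate exactly where $\lambda=\delta$. Together with \eqref{excurv}, this proves the last assertion.
\end{proof}

\section{The gap theorem}\label{SecGap}

We keep the notation of Section \ref{SecPDE}. The next lemma shows that each nodal domain of the normal curvature carries a definite amount of total curvature.

\begin{lemma}\label{nodal}
Let $Y$ be a critical annulus or M\"obius band, and let $\Omega$ be a component of $\{\theta\ne0\}\subset Y$. Then
\[
\frac12\int_\Omega|A|^2\,dA_h\ge2\pi.
\]
\end{lemma}

\begin{proof}
Let $\R^{4,2}=\R^{4,1}\oplus\R e$ with $\ip ee=-1$, and define on $\Omega$
\[
\tilde X=s^{-1}(\nu_1+ce).
\]
Then $\ip{\tilde X}{\tilde X}=-1$. Also $\tilde X\perp\xi-e$, and $\ip{\xi-e}{\xi-e}=-\sigma^2<0$ by \eqref{sigma}. So $\tilde X$ takes values in a hyperbolic space inside the Lorentzian subspace $(\xi-e)^\perp$.

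By \eqref{frame},
\[
\tilde X_\tau=-\frac{X_\tau}\lambda-\frac{\theta_t}s\nu_2-\frac{\theta_\tau}{s^2}(c\nu_1+e),\qquad
\tilde X_t=\frac{X_t}\lambda+\frac{\theta_\tau}s\nu_2-\frac{\theta_t}{s^2}(c\nu_1+e).
\]
Hence $\tilde X$ is a conformal immersion, with conformal factor
\[
\tilde\lambda=\lambda^{-1}+s^{-2}|\nabla_0\theta|^2.
\]
Equations \eqref{frame} and \eqref{gaussf} also give
\begin{gather}
\nabla_0\theta\cdot\nabla_0\nu_1=-s\lambda^{-1}(\theta_\tau X_\tau-\theta_tX_t),\label{nuflux}\\
\Delta_0\nu_1=-\big(|\nabla_0\theta|^2+2s^2\lambda^{-1}\big)\nu_1+2cs^{-1}\,\nabla_0\theta\cdot\nabla_0\nu_1.\notag
\end{gather}
Combining these with \eqref{system} yields $\Delta_0\tilde X=2\tilde\lambda\tilde X$. So $\tilde X$ is minimal.

Fix $P\in\Omega$, and let $U=-\ip{\tilde X}{\tilde X(P)}\ge1$. In the metric $\tilde\lambda|dz|^2$ we have $\Delta U=2U$ and $|\nabla U|^2\le U^2-1$. These imply $\Delta\frac12\log(U^2-1)\ge1$ where $U>1$. At each point where $U=1$, the Laplacian has a point mass $2\pi$. Put
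\[
G=sU=-\ip{\nu_1+ce}{\tilde X(P)},\qquad
\Phi=\tfrac12\log(G^2-s^2)=\tfrac12\log(U^2-1)+\log|s|.
\]
By \eqref{system}, $\Delta_0\log|s|=-2c^2\lambda^{-1}-s^{-2}|\nabla_0\theta|^2$. Therefore
\begin{equation}\label{PhiIneq}
\Delta_0\Phi\ge2\pi\delta_P-\frac{s^2+c^2}\lambda=2\pi\delta_P-\frac\lambda2|A|^2,
\end{equation}
where $\delta_P$ is the Dirac mass at $P$.

The function $G$ is analytic on $\bar Y$. It never vanishes, because $\nu_1+ce$ is a nonzero causal vector in $(\xi-e)^\perp$. So $\Phi$ is smooth near $\partial\Omega$. The vectors $X_\tau/\lambda$ and $X_t/\lambda$ are bounded, so \eqref{nuflux} gives
\[
|\nabla_0\theta\cdot\nabla_0\Phi|\le C|s|\,|\nabla_0\theta|\quad\text{near }\partial\Omega.
\]
Thus, for a small regular value $\epsilon$, the flux of $\nabla_0\Phi$ through $\Omega\cap\{|\theta|=\epsilon\}$ is $O(\epsilon)$ times the flat length of this curve. By the coarea formula these lengths are integrable in $\epsilon$, so the flux tends to zero along some sequence $\epsilon\to0$. Integrating \eqref{PhiIneq} over $\Omega\cap\{|\theta|>\epsilon\}$ and passing to the limit proves the lemma.
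\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGap}]
Let $Y$ be critical and not totally geodesic. By \eqref{AMformula}, we must show that
\[
\mathcal E:=\frac12\int_Y|A|^2\,dA_h\ge4\pi.
\]
Theorem \ref{ThmDisk} gives $\chi(Y)\le0$. If $\chi(Y)\le-1$, then $\mathcal E=-\mathcal A(Y)-2\pi\chi(Y)\ge4\pi$ by \eqref{Bern}. So assume $\chi(Y)=0$.

Recall that $\theta>0$ near $\gamma$. If $\theta$ is negative somewhere, it has at least two nodal domains in $Y$, and Lemma \ref{nodal} gives $\mathcal E\ge4\pi$.

Otherwise $k\equiv1$ by Lemma \ref{kLemma}, and Proposition \ref{separate} applies. The function $g$ has period $\ell$, and $T=g$ on both boundary circles. Using $s^2+c^2\ge2sc$ and \eqref{system}, we obtain
\begin{equation}\label{Eg}
\mathcal E\ge-\frac\ell L\int_{\hat Y}\Delta_0\theta\,d\tau\,dt=2\int_0^\ell g\,dt.
\end{equation}

Let $g_0=\max g$. By \eqref{gODE}, $g=g_0\dn(g_0(t-t_0))$ for some $t_0$ and some modulus in $[0,1)$. The corresponding function $\cn(g_0(t-t_0))$ equals $\cos\varphi$, where $\varphi'=g$. It solves
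\[
\psi''+(2g^2-g_0^2)\psi=0.
\]
Let $t_1$ be a zero of $\cos\varphi$, and let $\psi_+$ be a nonzero solution of \eqref{Lame}, with $\mu_+$, that vanishes at $t_1$. Since $\psi_+$ has period $\ell$ and simple zeros, it has at least two zeros in $(t_1,t_1+\ell]$. Since $g_0^2<\mu_+$, Sturm's comparison theorem gives at least two zeros of $\cos\varphi$ in $(t_1,t_1+\ell)$. Hence
\[
\int_0^\ell g\,dt=\varphi(t_1+\ell)-\varphi(t_1)>2\pi,
\]
and \eqref{Eg} gives $\mathcal E>4\pi$.

The last assertion of the theorem follows from Theorem \ref{ThmEx}. Indeed, $Y_{2,3}$ is critical, has $\chi=0$, and has $-\mathcal A(Y_{2,3})=\pi\big(6\,\mathbf E(2/3)-\frac53\mathbf K(2/3)\big)\approx5.2525\,\pi$.
\end{proof}

\end{document}
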